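\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}

\begin{document}

\title{A short proof of Tao's Maclaurin type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that the elementary symmetric means $s_k$ of $n$ real numbers of arbitrary sign satisfy
$$ |s_\ell|^{\frac1\ell} \leq C \max_{k'=k,k+1} \left(\frac{\ell}{k'}\right)^{1/2} |s_{k'}|^{\frac1{k'}} $$
for $1 \leq k < \ell \leq n$, where $C$ is an absolute constant. We give a short, direct proof using Rolle's theorem, the arithmetic-geometric mean inequality, and a quantitative Newton type inequality that follows from a one-line identity. The proof gives $C=10$, in place of the earlier value of about $175461$.
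\end{abstract}

\maketitle

\section{Introduction}

For $y=(y_1,\dots,y_n) \in \R^n$ and $0 \leq k \leq n$, define the elementary symmetric polynomials and means by
$$ S_k(y) \coloneqq \sum_{1 \leq i_1 < \dots < i_k \leq n} y_{i_1} \cdots y_{i_k}, \qquad s_k(y) \coloneqq \frac{S_k(y)}{\binom nk}. $$
Here $S_0(y)=1$, and we put $S_k(y)=0$ for $k>n$. Following Tao \cite{tao}, we say that $(s_0,\dots,s_n)$ is \emph{attainable} if there is $y \in \R^n$ with $s_k=s_k(y)$ for every $k$.

Newton's inequality $s_{k-1}s_{k+1} \leq s_k^2$ holds for all attainable tuples. When the $y_i$ are non-negative it leads to Maclaurin's inequality, which says that $s_k^{1/k}$ is non-increasing in $k$; see \cite[\S 2.22]{hlp}. For variables of both signs, a single mean does not control the later ones. For instance, let $n$ be even, and let half of the $y_i$ equal $1$ and the other half $-1$. Then $\sum_k S_k(y) z^k = (1-z^2)^{n/2}$, so
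\begin{equation}\label{example}
s_k = 0 \quad (k \text{ odd}), \qquad |s_k| = \binom{n/2}{k/2} \Big/ \binom nk \quad (k \text{ even}),
\end{equation}
and in particular $|s_n|=1$.

Two consecutive means do control the later ones. The method of Gopalan and Yehudayoff \cite{gy} gives
\begin{equation}\label{old}
|s_\ell|^{\frac1\ell} \leq C \ell^{1/2} \max_{k'=k,k+1} |s_{k'}|^{\frac1{k'}}
\end{equation}
for $1 \leq k<\ell \leq n$ and an absolute constant $C$; see \cite{dhh,mrt} and \cite[\S 2]{tao}. Chin Ho Lee conjectured\footnote{In an equivalent form, at \url{https://mathoverflow.net/questions/446254}.} that $\ell^{1/2}$ can be replaced by $(\ell/k)^{1/2}$, and Tao \cite[Theorem 1.1]{tao} proved this. The purpose of this note is to give a simpler proof of his theorem, in the following explicit form.

\begin{theorem}[Maclaurin type inequality]\label{thm-main}
Let $(s_0,\dots,s_n)$ be attainable, let $1 \leq k<\ell \leq n$, and put $C_k \coloneqq ((k+1)(k+2))^{1/k}$. Then
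\begin{equation}\label{main-binom}
|s_\ell|^{\frac1\ell} \leq C_k \binom{\ell}{k+1}^{\frac1{2k+2}} \max_{k'=k,k+1} |s_{k'}|^{\frac1{k'}}.
\end{equation}
Consequently
\begin{equation}\label{main-tao}
|s_\ell|^{\frac1\ell} \leq 10 \max_{k'=k,k+1} \left(\frac{\ell}{k'}\right)^{1/2} |s_{k'}|^{\frac1{k'}}.
\end{equation}
\end{theorem}

Inequality \eqref{main-tao} is Tao's theorem, with $10$ in place of the constant $160e^7 \approx 175461$ reported in \cite{tao}.

\begin{remark}
We have $C_k \to 1$ as $k \to \infty$, and for even $\ell$ the factor $C_k$ in \eqref{main-binom} cannot be replaced by any number less than $1$. Indeed, take the example \eqref{example} with $n=\ell$, and let $k'$ be the even one of $k,k+1$. Since $\binom{\ell/2}{k'/2}^2 \leq \binom{\ell}{k'}$ and $\binom{\ell}{m}^{1/m}$ decreases with $m$, the maximum in \eqref{main-binom} is at most $\binom{\ell}{k+1}^{-1/(2k+2)}$, while the left-hand side is $1$.
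\end{remark}

The proof in \cite{tao} is by contradiction. It first establishes \eqref{old} in order to select a nearly extremal tuple. It then estimates every entry of that tuple, using both the tuple and its reversal, and compares these estimates with a lower bound for $\prod_i |z-y_i|$ on the imaginary axis. We replace all of these steps by the following inequality, which involves only $s_\ell$ and three consecutive means.

\begin{theorem}[Three consecutive means]\label{thm-three}
Let $(s_0,\dots,s_n)$ be attainable and let $1 \leq j<\ell \leq n$. Then
\begin{equation}\label{three}
|s_\ell|^{\frac{2j}{\ell}} \leq j \binom{\ell}{j} \left( s_j^2 - \frac{\ell-j}{\ell-j+1}\, s_{j-1}s_{j+1} \right).
\end{equation}
\end{theorem}

Theorem \ref{thm-main} follows by using \eqref{three} twice with $j=k+1$: once to bound $s_{k+2}$ in terms of $s_k$ and $s_{k+1}$, and once more to bound $s_\ell$.

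The case $j=1$ of \eqref{three} is known. It is proved in \cite[\S 2]{tao}, following the method of \cite{gy}, by applying Rolle's theorem and then the arithmetic-geometric mean inequality to the right-hand side of $S_1^2-2S_2=\sum_i y_i^2$. We keep those two steps, and extend the identity to an inequality valid in every degree (Lemma \ref{lem-newton}). That inequality is close in spirit to the classical identities of Muirhead and Jolliffe for $s_j^2-s_{j-1}s_{j+1}$ (see \cite[\S 2.22]{hlp}), and it may well be known in some form. We prove everything that we use.

\section{Preliminary bounds}

The first lemma is the standard reduction used to prove Newton's inequality; it also appears as \cite[Lemma 2.1(iii)]{tao}.

\begin{lemma}[Truncation]\label{lem-trunc}
If $(s_0,\dots,s_n)$ is attainable and $1 \leq \ell \leq n$, then $(s_0,\dots,s_\ell)$ is attainable.
\end{lemma}

\begin{proof}
A real tuple $(s_0,\dots,s_n)$ is attainable exactly when $P(z) \coloneqq \sum_{m=0}^n \binom nm s_m z^{n-m}$ is of the form $\prod_i (z+y_i)$ with $y_i \in \R$, that is, when $P$ is monic with only real roots. By Rolle's theorem, these properties pass from $P$ to
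$$ \frac1n P'(z) = \sum_{m=0}^{n-1} \binom{n-1}{m} s_m z^{n-1-m}. $$
Repeat this $n-\ell$ times.
\end{proof}

For a real tuple $y$, write $y^2$ for the tuple of squares of its entries, and $y^{(i)}$ for $y$ with its $i$th entry deleted. For $m \geq 1$, the definition of $S_m$ gives
\begin{equation}\label{basic}
S_m(y) = S_m(y^{(i)}) + y_i S_{m-1}(y^{(i)}), \qquad m S_m(y) = \sum_i y_i S_{m-1}(y^{(i)}).
\end{equation}

\begin{lemma}[Quantitative Newton type inequality]\label{lem-newton}
For every finite real tuple $y$ and every $j \geq 1$,
$$ D_j(y) \coloneqq j S_j(y)^2 - (j+1) S_{j-1}(y) S_{j+1}(y) \geq S_j(y^2). $$
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$ both sides equal $\sum_i y_i^2$. Let $j \geq 2$, and let $a_i,b_i,c_i$ be the values of $S_{j-2},S_{j-1},S_j$ at $y^{(i)}$. By \eqref{basic},
\begin{align*}
jS_j(y) &= \sum_i y_i b_i, & S_j(y) &= c_i+y_ib_i, \\
(j+1)S_{j+1}(y) &= \sum_i y_i c_i, & S_{j-1}(y) &= b_i+y_ia_i,
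\end{align*}
where the equations on the right hold for each $i$. Hence
$$ D_j(y) = \sum_i y_i \bigl( b_i(c_i+y_ib_i) - c_i(b_i+y_ia_i) \bigr) = \sum_i y_i^2 (b_i^2-a_ic_i). $$
By the induction hypothesis,
$$ j(b_i^2-a_ic_i) = b_i^2 + D_{j-1}(y^{(i)}) \geq S_{j-1}\bigl((y^{(i)})^2\bigr). $$
Multiplying by $y_i^2$, summing over $i$, and applying the second identity in \eqref{basic} to $y^2$, we obtain $jD_j(y) \geq jS_j(y^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm-three}}

By Lemma \ref{lem-trunc}, there is $y \in \R^\ell$ with $S_m(y)=\binom \ell m s_m$ for $0 \leq m \leq \ell$. The sum $S_j(y^2)$ has $\binom \ell j$ non-negative terms, and each $y_i^2$ occurs in a proportion $j/\ell$ of them. Their geometric mean is therefore $|y_1\cdots y_\ell|^{2j/\ell} = |s_\ell|^{2j/\ell}$. The arithmetic-geometric mean inequality and Lemma \ref{lem-newton} give
$$ \binom \ell j |s_\ell|^{\frac{2j}{\ell}} \leq S_j(y^2) \leq j \binom \ell j^2 s_j^2 - (j+1)\binom{\ell}{j-1}\binom{\ell}{j+1} s_{j-1}s_{j+1}. $$
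Since $(j+1)\binom{\ell}{j+1} = (\ell-j)\binom \ell j$ and $\binom{\ell}{j-1} = \frac{j}{\ell-j+1}\binom \ell j$, dividing by $\binom \ell j$ yields \eqref{three}. \qed

\section{Main argument}

We now prove Theorem \ref{thm-main}. The case $\ell=k+1$ of \eqref{main-binom} is trivial, so let $\ell \geq k+2$. Write $C \coloneqq C_k$, so that $C^k=(k+1)(k+2)$. It suffices to show that
\begin{equation}\label{goal}
|s_k|, |s_{k+1}| \leq 1 \quad \Longrightarrow \quad |s_\ell|^{\frac{2k+2}{\ell}} \leq C^{2k+2} \binom{\ell}{k+1}.
\end{equation}
Indeed, \eqref{main-binom} then follows by applying \eqref{goal} to $y/M$ and letting $M$ decrease to $\max(|s_k|^{1/k},|s_{k+1}|^{1/(k+1)})$.

Assume then that $|s_k|,|s_{k+1}| \leq 1$, and put $t \coloneqq |s_{k+2}|^{1/(k+2)}$. Inequality \eqref{three}, with $j=k+1$ and with $k+2$ in place of $\ell$, gives
$$ t^{2k+2} \leq C^k \left(1+\tfrac12 t^{k+2}\right). $$
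If $t^{k+2} \geq 2$, the right-hand side is at most $C^kt^{k+2}$, so $t \leq C$. Otherwise $t^{k+2}<2 \leq C^{k+2}$. In both cases $|s_{k+2}| \leq C^{k+2}$.

Now apply \eqref{three} with $j=k+1$ and the given $\ell$:
$$ |s_\ell|^{\frac{2k+2}{\ell}} \leq (k+1)\binom{\ell}{k+1}\left(1+C^{k+2}\right) \leq 2(k+1)\, C^{k+2} \binom{\ell}{k+1}. $$
As $2(k+1) \leq C^k$, this proves \eqref{goal}, and hence \eqref{main-binom}.

Finally, $C_k \leq 6$ because $k+1 \leq 2^k$ and $k+2 \leq 3^k$, and $\binom{\ell}{k+1} \leq \left(\frac{e\ell}{k+1}\right)^{k+1}$. Thus
$$ C_k \binom{\ell}{k+1}^{\frac1{2k+2}} \leq 6\sqrt e \left(\frac{\ell}{k+1}\right)^{1/2} \leq 10 \left(\frac{\ell}{k'}\right)^{1/2} $$
for $k'=k,k+1$, and \eqref{main-tao} follows. \qed

\end{document}
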